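\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dfn}[1]{\textbf{\mathversion{bold}#1}}

\title{Completions of Pro-Spaces from Cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pro-space, singular cohomology, completion, model structure}
\subjclass[2020]{55P60, 55N10 (Primary); 18N40, 55U35 (Secondary)}

\begin{document}

\begin{abstract}
Given a ring $R$, Isaksen constructed two model structures on pro-spaces.
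One inverts the isomorphisms on cohomology with coefficients in $R$, and the
other inverts the isomorphisms on cohomology with coefficients in every
$R$-module.  We obtain both from one elementary argument.  The acyclic
cofibrations are characterized by extension problems for cochains and for
maps into contractible Kan complexes, and a countable tower of pullbacks
gives all of the factorizations.  No earlier model structure on pro-spaces
and no localization theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The $R$-completion of a space is meant to keep only what cohomology with
coefficients in the ring $R$ can see.  Bousfield and Kan \cite{BK} define it
as the limit of a tower.  Taking the limit can change the cohomology, so it
is often preferable to keep the tower and treat it as a pro-space.

Isaksen \cite{I} gave foundations for this point of view by proving the
following two theorems.  They are Theorems 1.1 and 1.2 of that paper, in the
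precise forms that appear there as Theorems 6.3 and 6.7.

\begin{thm}
\label{thm:one}
For any ring $R$, pro-simplicial sets admit a left proper simplicial model
structure whose cofibrations are the essentially levelwise monomorphisms and
whose weak equivalences are the maps inducing isomorphisms on $H^*(-;R)$.
\end{thm}

\begin{thm}
\label{thm:two}
For any ring $R$, pro-simplicial sets admit a left proper simplicial model
structure with the same cofibrations, whose weak equivalences are the maps
inducing isomorphisms on $H^*(-;M)$ for every $R$-module $M$.  These are
exactly the maps inducing isomorphisms of pro-groups on $H_n(-;R)$ for
every $n$.
\end{thm}

The proof in \cite{I} has three layers.  It starts from the strict model
structure on pro-spaces \cite{EH} \cite{I2}.  The localization theorem of
Christensen and Isaksen \cite{CI} then gives Theorem \ref{thm:one}, along
with an auxiliary model structure for each infinite cardinal.  Finally, an
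induction through these auxiliary structures gives Theorem \ref{thm:two}.
Its homological description comes from a spectral sequence.

We construct both model structures in Section \ref{sctn:model} without any
of these tools.  The point is that the acyclic cofibrations can be
recognized before any homotopy theory of pro-spaces is available.  A map
$X \to Y$ is a cofibration exactly when every map from $X$ to a contractible
Kan complex extends over $Y$.  A cofibration is acyclic exactly when, for
each cocycle on $Y$, every primitive of its restriction to $X$ extends to a
primitive on $Y$.  Both are lifting properties against maps of constant
pro-spaces, so the dual small object argument applies, with only countably
many steps.  Allowing all $R$-modules causes no trouble, since a cochain
takes its values in a submodule of bounded size.  The same construction,
with no coefficient modules at all, gives the other factorization.

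The ingredients have precedents.  The use of the coboundary maps
$L(M,n-1) \to K(M,n)$ as basic fibrations comes from Morel's model structure
on simplicial profinite sets, where $M = \Z/p$; see \cite{Mo} and
\cite[Thm.~2.14]{Qu}.  The small object argument for a proper class of maps
is due to Chorny \cite{C}, who applied it to known model structures on
pro-spaces.  Our Proposition \ref{prop:factor} is an instance of its dual.
Lemma \ref{lem:cofib} is a variant of the detection of strict cofibrations by
constant acyclic fibrations \cite{I2}.  A lifting criterion for acyclicity
and the bound on submodules both occur in \cite[\S~6]{I}.  Our contribution
is to show that these ideas suffice by themselves, and we prove each of them
in the form that we use.

Two later treatments are also close.  Blom and Moerdijk \cite{BM} give a
general construction of model structures on pro-objects in a {\em small}
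category, and it recovers Morel's structure.  Hoyois \cite[\S~3]{Ho}
constructs the two localization functors, though not the model structures,
using $\infty$-categories.  For the second one he follows Isaksen's
induction over cardinals.

\subsection{Background}

A {\em space} is a simplicial set.  Rings need not be commutative, and
modules are left modules.  Our reference for model categories is \cite{Hi},
except that, as in \cite{I}, factorizations are not required to be
functorial.  We use the retract argument: if $f = qi$ and $f$ has the right
lifting property with respect to $i$, then $f$ is a retract of $q$.  We also
use that lifting properties pass to retracts, and that right lifting
properties pass to products, base changes, and composites of towers.

\subsection{Organization}

Section \ref{sctn:prelim} lists the categorical facts that we quote and sets
up cochains.  Section \ref{sctn:lift} describes the acyclic cofibrations by
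lifting properties, and Section \ref{sctn:model} establishes the model
structures.  In Section \ref{sctn:hlgy}, we prove the last sentence of
Theorem \ref{thm:two} and match our fibrations with those of \cite{I}.
Section \ref{sctn:ques} raises two questions.

\section{Pro-Spaces and Their Cochains}
\label{sctn:prelim}

\subsection{Pro-Spaces}

A \dfn{pro-space} is a diagram $s \mapsto X_s$ of spaces with a small
cofiltered index category.  Write $cA$ for the constant pro-space with value
$A$.  Morphisms are given by
\begin{equation}
\label{eq:hom}
\Hom(X,cA) = \colim_t \Hom(X_t,A), \qquad
\Hom(X,Y) = \lim_s \Hom(X,cY_s).
\end{equation}
A \dfn{level map} is a natural transformation between diagrams with the same
index category.  We quote four standard facts, none of which involves a
model structure.

\begin{enumerate}
\item[(P1)] Every map of pro-spaces is isomorphic to a level map, and
pushouts of level maps can be formed levelwise
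\cite[Appendix, \S\S~3--4]{AM}.
\item[(P2)] The category of pro-spaces has all small limits and colimits
\cite[Prop.~11.1]{I1}.  Limits of pro-spaces are always taken in this
category below.
\item[(P3)] If $Z$ is the limit of a tower $\cdots \to Y^1 \to Y^0$ of
pro-spaces, then the map $\colim_j \Hom(Y^j,cA) \to \Hom(Z,cA)$ is bijective
for every space $A$ \cite[Prop.~3.3]{CI}.
\item[(P4)] Pro-spaces are enriched, tensored, and cotensored over spaces,
with $\Map(X,Y) = \lim_s \colim_t \Map(X_t,Y_s)$.  The tensor of $X$ with a
finite simplicial set $U$ is the levelwise product $X \times U$
\cite[\S~16]{I1}.
\end{enumerate}

\subsection{Cochains}

For a space $A$ and a module $M$, let $C^n(A;M)$ be the group of all
functions $A_n \to M$, with the usual coboundary $\delta$ and with
$C^{-1}(A;M) = 0$.  Let $Z^n(A;M)$ be the subgroup of cocycles.  For a
pro-space $X$, put $C^*(X;M) = \colim_s C^*(X_s;M)$.  Filtered colimits are
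exact, so the cocycles of this complex are $Z^n(X;M) = \colim_s Z^n(X_s;M)$
and its cohomology is $H^n(X;M) = \colim_s H^n(X_s;M)$.

Define spaces $L(M,n)$ and $K(M,n)$ by
\[
L(M,n)_k = C^n(\Delta^k;M), \qquad K(M,n)_k = Z^n(\Delta^k;M).
\]
On spaces, the functors $C^n(-;M)$ and $Z^n(-;M)$ turn colimits into limits.
Since every space is the colimit of its simplices, they are represented by
$L(M,n)$ and $K(M,n)$.  Therefore \eqref{eq:hom} gives
\begin{equation}
\label{eq:rep}
\Hom(X,cL(M,n)) = C^n(X;M), \qquad \Hom(X,cK(M,n)) = Z^n(X;M)
\end{equation}
for every pro-space $X$.  For $n \geq 0$, the coboundary is represented by a
map
\[
\delta(M,n): cL(M,n-1) \to cK(M,n),
\]
where $L(M,-1)$ is a point.  We will not need to know anything about the
homotopy types of these spaces.

\section{Cofibrations and Cohomological Weak Equivalences}
\label{sctn:lift}

Fix a ring $R$ and a class $\M$ of $R$-modules, possibly empty.

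\begin{defn}
A map of pro-spaces is a \dfn{cofibration} if it is an essentially levelwise
monomorphism, i.e., isomorphic to a level map consisting of monomorphisms.
It is an \dfn{$\M$-equivalence} if it induces isomorphisms on $H^*(-;M)$ for
all $M$ in $\M$.  It is an \dfn{$\M$-fibration} if it has the right lifting
property with respect to every cofibration that is an $\M$-equivalence.
\end{defn}

If $\N \subseteq \M$, then $\M$-equivalences are $\N$-equivalences, so
$\N$-fibrations are $\M$-fibrations.

A space $E$ is \dfn{injective} if maps into $E$ extend along all
monomorphisms of spaces; equivalently, $E$ is a contractible Kan complex.
Every space $A$ embeds in an injective space, as one sees by factoring
$A \to *$ into a monomorphism and an acyclic Kan fibration.

\begin{lem}
\label{lem:cofib}
A map $f: X \to Y$ is a cofibration if and only if it has the left lifting
property with respect to $cE \to *$ for every injective space $E$.
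\end{lem}

\begin{proof}
Suppose that $f$ is a level map consisting of monomorphisms.  A map
$X \to cE$ is represented by some $X_s \to E$, and this extends over $Y_s$.

Conversely, suppose that $f$ has the lifting property.  By (P1), we may take
$f$ to be a level map.  Let $X'_s$ be the image of $X_s$ in $Y_s$.  It
suffices to prove that $X \to X'$ is an isomorphism.  By \eqref{eq:hom} and
the Yoneda lemma, this will follow if
\[
\Hom(X',cA) \to \Hom(X,cA)
\]
is bijective for every space $A$.  This map is injective because each
$X_s \to X'_s$ is surjective.  Given $u: X \to cA$, embed $A$ in an injective
space $E$, and extend the composite $X \to cE$ to $v: Y \to cE$.  For a
suitable index $t$, there are representatives $u_t: X_t \to A \subseteq E$
and $v_t: Y_t \to E$ with $v_t f_t = u_t$.  Then $v_t$ carries $X'_t$ into
$A$, and the resulting map $X' \to cA$ is a preimage of $u$.
\end{proof}

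\begin{lem}
\label{lem:acyclic}
A cofibration $f: X \to Y$ induces an isomorphism on $H^*(-;M)$ if and only
if it has the left lifting property with respect to $\delta(M,n)$ for every
$n \geq 0$.
\end{lem}

\begin{proof}
Cochains extend along monomorphisms of spaces, so
$f^*: C^*(Y;M) \to C^*(X;M)$ is surjective.  Let $F^*$ be its kernel.  Then
$f$ induces an isomorphism on $H^*(-;M)$ if and only if $F^*$ is acyclic.

By \eqref{eq:rep}, a commutative square from $f$ to $\delta(M,n)$ is a pair
\begin{equation}
\label{eq:pair}
a \in C^{n-1}(X;M), \quad z \in Z^n(Y;M) \qquad \text{with} \quad
\delta a = f^* z.
\end{equation}
A lift is a cochain $b \in C^{n-1}(Y;M)$ with $f^* b = a$ and $\delta b = z$.
The squares with $a = 0$ all have lifts precisely when $F^*$ is acyclic.
If $F^*$ is acyclic and $(a,z)$ is any square, choose $b_0$ with
$f^* b_0 = a$.  The cocycle $z - \delta b_0$ lies in $F^n$, so it equals
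$\delta b_1$ for some $b_1$ in $F^{n-1}$.  Then $b_0 + b_1$ is a lift.
\end{proof}

\begin{defn}
The \dfn{$\M$-generators} are the maps $cE \to *$ with $E$ injective, and the
maps $\delta(M,n)$ with $M$ in $\M$ and $n \geq 0$.
\end{defn}

Together, the two lemmas say the following.

\begin{prop}
\label{prop:lift}
A map is both a cofibration and an $\M$-equivalence if and only if it has the
left lifting property with respect to all $\M$-generators.  In particular,
every $\M$-generator is an $\M$-fibration. \qed
\end{prop}

\section{The Model Structures}
\label{sctn:model}

\begin{defn}
A class of $R$-modules is \dfn{admissible} if it is a set or is closed under
taking submodules.
\end{defn}

The model structure of Theorem \ref{thm:one} is the case $\M = \{R\}$ of
Theorem \ref{thm:main} below.  That of Theorem \ref{thm:two} is the case
where $\M$ consists of all $R$-modules.

\begin{lem}
\label{lem:trivfib}
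If $q: X \to Y$ has the right lifting property with respect to all
cofibrations, then $q$ is an $\M$-equivalence for every $\M$.
\end{lem}

\begin{proof}
Lifting against $\emptyset \to Y$ gives a map $e: Y \to X$ with $qe = \id$.
A lift in the square
\[
\xymatrix@C=4em{
X \times \partial\Delta^1 \ar[r]^-{(\id,\,eq)} \ar[d] & X \ar[d]^q \\
X \times \Delta^1 \ar[r]_-{q \circ \mathrm{pr}} & Y }
\]
is a homotopy from $\id$ to $eq$.  The two end inclusions
$X \to X \times \Delta^1$ induce the same map in cohomology, because they do
so at each level.  Hence $e^*$ is inverse to $q^*$.
\end{proof}

\begin{thm}
\label{thm:main}
For every admissible class $\M$, there is a left proper simplicial model
structure on pro-spaces given by the cofibrations, the $\M$-equivalences, and
the $\M$-fibrations.
\end{thm}

\begin{proof}
Limits and colimits exist by (P2).  The $\M$-equivalences clearly satisfy the
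two-out-of-three and retract axioms.  The other two classes are closed under
retracts because they are characterized by lifting properties (see Lemma
\ref{lem:cofib} for the cofibrations).

Proposition \ref{prop:factor} below factors any map into an acyclic
cofibration and an $\M$-fibration.  Apply the same proposition to the empty
class.  Every map is an $\emptyset$-equivalence, so any map factors as $ri$,
where $i$ is a cofibration and $r$ has the right lifting property with
respect to all cofibrations.  Such an $r$ is an $\M$-fibration, and it is an
$\M$-equivalence by Lemma \ref{lem:trivfib}.  This gives the second
factorization.

Acyclic cofibrations lift against $\M$-fibrations by definition.  Now let $q$
be an acyclic $\M$-fibration, and write $q = ri$ as above.  By
two-out-of-three, $i$ is acyclic, so $q$ has the right lifting property with
respect to $i$.  Thus $q$ is a retract of $r$, and it lifts against all
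cofibrations.  This completes the model category axioms.  Left properness
holds because all objects are cofibrant \cite[Cor.~13.1.3]{Hi}.

It remains to check the simplicial axiom.  Let $i: A \to B$ be a level map
consisting of inclusions, and let $U \subseteq V$ be a boundary inclusion or
a horn inclusion.  By (P1) and (P4), their pushout product is the level map
\[
(A_s \times V) \cup (B_s \times U) \subseteq B_s \times V,
\]
which is a cofibration.  By adjunction, we only need to show that it is
acyclic when $U \subseteq V$ is a horn inclusion or when $i$ is acyclic.  For
a horn inclusion, it is a weak equivalence of spaces at each level, hence an
$\M$-equivalence.  For $\partial\Delta^k \subseteq \Delta^k$, there is a
suspension isomorphism
\[
H^n\bigl((B_s,A_s) \times (\Delta^k,\partial\Delta^k);M\bigr)
\cong H^{n-k}(B_s,A_s;M),
\]
natural in $s$.  If $i$ is acyclic and $M$ is in $\M$, then the colimit over
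$s$ of the right side vanishes for all $n$.  So does that of the left side,
and the pushout product is acyclic.
\end{proof}

We now construct the factorizations, using only the results of Sections
\ref{sctn:prelim} and \ref{sctn:lift}.  A commutative square is regarded as a
morphism in the category of arrows.  A module is \dfn{$\lambda$-generated} if
it can be generated by at most $\lambda$ elements.

\begin{lem}
\label{lem:set}
Let $\M$ be admissible, and let $f: X \to Y$ be any map.  There is a set
$\Sigma$ of squares from $f$ to $\M$-generators such that every square from
$f$ to an $\M$-generator factors through a member of $\Sigma$.
\end{lem}

\begin{proof}
Embed each $X_s$ in an injective space $E_s$, and put into $\Sigma$ the
squares determined by the maps $X \to cX_s \to cE_s$.  If $E$ is injective,
then any map $X \to cE$ is represented by some $X_s \to E$, which extends over
$E_s$.  This takes care of the generators $cE \to *$.

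If $\M$ is a set, add to $\Sigma$ all squares from $f$ to the generators
$\delta(M,n)$.  Otherwise, $\M$ is closed under submodules.  Let $\lambda$ be
an infinite cardinal bounding the number of simplices in each $X_s$ and each
$Y_t$.  Consider a square $(a,z)$ as in \eqref{eq:pair}.  Functions
representing $a$ and $z$ take at most $\lambda$ values, and these generate a
submodule $N$ of $M$.  Since $C^*(-;N)$ is a subcomplex of $C^*(-;M)$, the
equations $\delta z = 0$ and $\delta a = f^* z$ hold with coefficients in
$N$.  Thus the square factors through $\delta(N,n)$.  Up to isomorphism,
$\M$ contains only a set of $\lambda$-generated modules.  Choose
representatives $N$, and add to $\Sigma$ all squares from $f$ to the
maps $\delta(N,n)$.
\end{proof}

\begin{prop}
\label{prop:factor}
Let $\M$ be admissible.  Every map $f: X \to Y$ can be written as $qi$, where
$i$ is a cofibration and an $\M$-equivalence, and $q$ is an $\N$-fibration for
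some set $\N \subseteq \M$.  In particular, $q$ is an $\M$-fibration.
\end{prop}

\begin{proof}
Set $Y^0 = Y$ and $f^0 = f$.  Given $f^j: X \to Y^j$, choose a set $\Sigma_j$
of squares for $f^j$ as in Lemma \ref{lem:set}.  Write each $\sigma$ in
$\Sigma_j$ as on the left below, and define $Y^{j+1}$ by the pullback on the
right.
\[
\xymatrix{
X \ar[r]^-{u_\sigma} \ar[d]_{f^j} & cA_\sigma \ar[d]^{p_\sigma}
 & & Y^{j+1} \ar[r] \ar[d]
 & \prod_{\sigma} cA_\sigma \ar[d]^{\prod p_\sigma} \\
Y^j \ar[r]_-{v_\sigma} & cB_\sigma
 & & Y^j \ar[r]_-{(v_\sigma)} & \prod_{\sigma} cB_\sigma }
\]
The maps $f^j$ and $u_\sigma$ define $f^{j+1}: X \to Y^{j+1}$.  Let $Z$ be
the limit of the tower $\cdots \to Y^1 \to Y^0$, with the induced maps
$i: X \to Z$ and $q: Z \to Y$.

Let $\N$ be the set of coefficient modules that occur in the sets $\Sigma_j$.
Each $p_\sigma$ is an $\N$-fibration by Proposition \ref{prop:lift}.  So is
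$q$, since it is the composite of a tower of base changes of products of
these maps.

By Proposition \ref{prop:lift} again, it remains to find a lift in any square
$(u,v)$ from $i$ to an $\M$-generator $p: cA \to cB$.  By (P3), the map
$v: Z \to cB$ factors through some $v^j: Y^j \to cB$.  Since
$pu = vi = v^j f^j$, the pair $(u,v^j)$ is a square from $f^j$ to $p$.  It
factors through some $\sigma$ in $\Sigma_j$.  That is, there are maps
$\alpha: cA_\sigma \to cA$ and $\beta: cB_\sigma \to cB$ with
\[
u = \alpha u_\sigma, \qquad v^j = \beta v_\sigma, \qquad
p\alpha = \beta p_\sigma.
\]
Let $w$ be the composite of the projections $Z \to Y^{j+1} \to cA_\sigma$.
Then $\alpha w i = \alpha u_\sigma = u$ and
$p \alpha w = \beta p_\sigma w = v$, so $\alpha w$ is a lift.
\end{proof}

\section{Pro-Homology and $R$-Homology Fibrations}
\label{sctn:hlgy}

In this section, $\M$ is the class of all $R$-modules.  In
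\cite[Thm.~6.7]{I}, the weak equivalences are defined by pro-homology, and
the fibrations are defined as a union over cardinals.  We check that both
definitions agree with ours.  The first result is \cite[Prop.~5.5]{I}, with
dimension shifting in place of the spectral sequence.

\begin{prop}
A map $f: X \to Y$ is an $\M$-equivalence if and only if
$H_n(X;R) \to H_n(Y;R)$ is an isomorphism of pro-groups for all $n$.
\end{prop}

\begin{proof}
Take $f$ to be a level map, and let $D_s$ be the mapping cone of
$C_*(X_s;R) \to C_*(Y_s;R)$.  This is a non-negatively graded complex of free
$R$-modules.  Put
\[
h^n(M) = \colim_s H^n \Hom_R(D_s,M).
\]
By the long exact sequence of the cone, $f$ is an $\M$-equivalence if and
only if $h^n(M) = 0$ for all $n$ and $M$.  Pro-abelian groups form an abelian
category in which levelwise exact sequences are exact
\cite[Appendix, \S~4]{AM}.  So $f$ induces isomorphisms on pro-homology if and
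only if each pro-group $H_n(D)$ is zero.  This means that for each $s$, some
structure map $H_n(D_t) \to H_n(D_s)$ is zero.

For an injective module $I$, we have
$h^n(I) = \colim_s \Hom_R(H_n(D_s),I)$.  Suppose that all of these groups
vanish, and embed $H_n(D_s)$ in an injective module.  The embedding becomes
zero on some $H_n(D_t)$, so the structure map $H_n(D_t) \to H_n(D_s)$ is zero.

Conversely, suppose that each $H_n(D)$ is zero.  Then $h^n(I) = 0$ for every
injective $I$.  Embed an arbitrary module $M$ in such an $I$.  Because each
$D_s$ consists of free modules, there is an exact sequence
\[
h^{n-1}(I/M) \to h^n(M) \to h^n(I) = 0.
\]
Starting from $h^{-1} = 0$, induction on $n$ shows that $h^n$ vanishes on all
modules.
\end{proof}

This finishes the proof of Theorem \ref{thm:two}.  For an infinite cardinal
$\lambda$, let $\M_\lambda$ be a set of representatives for the isomorphism
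classes of $\lambda$-generated modules.  Theorem \ref{thm:main} for
$\M_\lambda$ is the auxiliary result \cite[Thm.~6.4]{I}.  The $R$-homology
fibrations of \cite{I} are by definition the maps that are
$\M_\lambda$-fibrations for some $\lambda$.

\begin{prop}
A map $f$ is an $\M$-fibration if and only if it is an $\M_\lambda$-fibration
for some $\lambda$.
\end{prop}

\begin{proof}
One direction holds because $\M_\lambda \subseteq \M$.  For the other, let
$f$ be an $\M$-fibration, and write $f = qi$ as in Proposition
\ref{prop:factor}.  Choose $\lambda$ so that every module in the set $\N$ is
$\lambda$-generated.  Then $q$ is an $\M_\lambda$-fibration, and $f$ is a
retract of $q$ by the retract argument.
\end{proof}

\section{Questions}
\label{sctn:ques}

The argument suggests two problems that it does not settle.

\begin{ques}
Does Theorem \ref{thm:main} hold for every class of $R$-modules?
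\end{ques}

Admissibility enters only through Lemma \ref{lem:set}, so the theorem holds
for any class that satisfies the conclusion of that lemma.

\begin{ques}
Can the construction in Proposition \ref{prop:factor} be made functorial?
\end{ques}

As it stands, the tower depends on the choice of the sets $\Sigma_j$.  For
the strict model structure, functorial factorizations were obtained by Barnea
and Schlank \cite{BS}.

\end{document}
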